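# Covering for star-free closures by a single induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Place and Zeitoun proved that membership, separation and covering are decidable for the star-free closure of a finite prevariety, and of a prevariety of group languages with decidable separation. We give a short, self-contained proof of both results at once. One induction builds an optimal cover directly. It cuts words into blocks until it reaches a finite group, where the answer is given by the cosets of one subgroup. The proof needs no fixpoint characterization, no rating maps and no synchronization delay.

## 1. Introduction

Fix a finite alphabet $A$. A *prevariety* is a Boolean algebra of regular languages over $A$ that is closed under left and right quotients by words. A *group language* is a language recognized by a morphism into a finite group. The *star-free closure* $SF(\mathcal C)$ is the least class that contains $\mathcal C$ and the singletons $\{a\}$, $a\in A$, and is closed under Boolean operations and concatenation.

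Let $\mathcal D$ be a Boolean algebra of languages. A language $L_0$ is *$\mathcal D$-separable* from $L_1$ if some member of $\mathcal D$ contains $L_0$ and is disjoint from $L_1$. A pair $(L_0,\{L_1,\dots,L_k\})$ is *$\mathcal D$-coverable* if $L_0$ is contained in a finite union of members of $\mathcal D$, each disjoint from at least one of $L_1,\dots,L_k$.

The separation and covering problems ask whether given regular languages have these properties. Separation is covering with $k=1$, and membership in $\mathcal D$ is separation from the complement. So it suffices to decide covering.

**Theorem A** (Place and Zeitoun [1]). *Let $\mathcal C$ be a prevariety that either is finite, or consists of group languages and has decidable separation. Then membership, separation and covering are decidable for $SF(\mathcal C)$.*

### Previous proofs

For $\mathcal C=\{\emptyset,A^*\}$, Theorem A amounts to Henckell's theorem that aperiodic pointlike sets are computable [3], by a translation due to Almeida [4]. This special case has several later proofs [5–9]. The shortest I know is by van Gool and Steinberg [7]. It establishes a fixpoint formula, using changes of alphabet and a semigroup construction called the merge decomposition.

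The only proofs of the full theorem that I know are in [1] and in its expanded version [2], which keeps the same plan. The proof in [1] has four stages.

1. Covering is reduced to computing optimal imprints of rating maps, using the framework of [10].
2. An auxiliary operator $SD$ is defined through prefix codes of bounded synchronization delay, and is compared with $SF$.
3. For finite classes, a least-fixpoint procedure is proved sound and complete. Completeness is an induction on three parameters.
4. For group classes, a second least-fixpoint procedure is defined using nested rating maps. Its soundness and its completeness are each reduced to stage 3.

### What is new

The proof below consists of three lemmas and one induction on two parameters. It assumes only elementary facts on automata, syntactic morphisms and finite groups. Three changes make this possible.

* **Optimality is part of the induction hypothesis.** Each word receives a subset of a finite monoid, together with a guarantee that this subset is unavoidable *at that word* (Section 3). This local guarantee survives products, and it lets us call the separation algorithm inside the induction. Both fixpoint theorems disappear, and so does the reduction from group classes to finite classes.
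* **Unique factorization suffices.** We carry only the hypothesis that $P$ is a code with $P^*\in SF(\mathcal C)$. It propagates by two one-line identities, so neither synchronization delay nor a change of alphabet is needed. The hypothesis is also left–right symmetric, which removes the third induction parameter.
* **The terminal case has a closed formula.** When the induction cannot continue, the long products form a group. The answer is then given by the cosets of one subgroup, which is computed by $\mathcal C$-separation (Section 4).

The same proof gives a common generalization of the two cases, Theorem B below. It applies, for example, to the join of a finite prevariety with a group prevariety having decidable separation. I have not seen this generalization stated before.

Several ingredients are borrowed, and all are proved again here. Splitting off one generator goes back to proofs of the Krohn–Rhodes theorem and to Wilke [11]. Its two-sided use on subsets of a monoid is in [6, 7]. Working with codes over a fixed alphabet, and measuring progress by a family closed under union and product, come from [1]. Writing the union of a group as a product is taken from [3, 7]. Our labellings resemble the approximants of [8]. Lemma 1 is the standard pumping argument, also used in [1].

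## 2. One hypothesis for both cases

A *fibre* of a map is the preimage of one element. A *$\mathcal C$-morphism* is a morphism from $A^*$ to a finite monoid whose fibres all lie in $\mathcal C$.

Any finitely many languages of a prevariety $\mathcal C$ are recognized by one $\mathcal C$-morphism, namely the product of their syntactic morphisms. Indeed, each syntactic class of a regular language $K$ is a Boolean combination of the finitely many quotients $x^{-1}Ky^{-1}$.

Subsemigroups are nonempty throughout. Consider the following condition on $\mathcal C$.

> **(†)** There is a $\mathcal C$-morphism $\eta$ such that, for every subsemigroup $L$ of $A^*$, if $\eta(L)$ is a group, then $\theta(L)$ is a group for every $\mathcal C$-morphism $\theta$.

**Theorem B.** *If a prevariety $\mathcal C$ satisfies (†) and has decidable separation, then $SF(\mathcal C)$-covering is decidable.*

This implies both cases of Theorem A.

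* Suppose $\mathcal C$ is finite, and let $\eta$ be a $\mathcal C$-morphism recognizing all its languages. Then $\theta(L)$ is always a homomorphic image of $\eta(L)$. Separation is decided by trying every member of $\mathcal C$.
* Suppose $\mathcal C$ consists of group languages, and let $\eta$ be trivial. The fibres of $\theta$ are recognized by a single morphism $\gamma$ into a finite group. So $\theta(L)$ is a homomorphic image of $\gamma(L)$, and a subsemigroup of a finite group is a group.

Sections 3–5 prove Theorem B. Fix $\mathcal C$ and $\eta$. Given regular languages $L_0,\dots,L_k$, compute a morphism $\alpha:A^*\to M$ into a finite monoid that recognizes every $L_i$ and every fibre of $\eta$.

The power set $2^M$ is a monoid under $XY=\{xy:x\in X,\ y\in Y\}$. Families $\mathcal U,\mathcal V\subseteq 2^M$ are in turn multiplied elementwise. Write $[\mathcal U]$ for the family of all unions of one or more members of $\mathcal U$. Since product distributes over union,

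$$[\mathcal U\mathcal V]=\big[[\mathcal U][\mathcal V]\big],\qquad [\mathcal U]X=[\mathcal UX],\qquad X[\mathcal U]=[X\mathcal U]. \tag{1}$$

In particular, $[\mathcal U]$ is closed under products if $\mathcal U$ is.

## 3. Labellings

A *test* is a pair $(\theta,\beta)$, where $\theta$ is a $\mathcal C$-morphism, $\beta$ is a morphism from $A^*$ to a finite monoid, and for some $n\ge1$,

$$\beta(u^n)=\beta(u^{n+1})\quad\text{whenever $\theta(u)$ is idempotent.} \tag{2}$$

**Lemma 1.** *For any finitely many languages of $SF(\mathcal C)$, there is a test $(\theta,\beta)$ such that $\beta$ recognizes them all.*

*Proof.* Let $\beta$ be the product of their syntactic morphisms. Let $\theta$ be a $\mathcal C$-morphism recognizing the finitely many languages of $\mathcal C$ from which they are built. Say that $n$ *works* for $K$ if

$$xu^ny\in K\iff xu^{n+1}y\in K$$

for all words $x,y,u$ with $\theta(u)$ idempotent. Every larger number then works too. It suffices to show, by induction on expressions, that some number works for each of our languages.

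The number $1$ works for languages recognized by $\theta$, and $2$ works for $\{a\}$. If $n$ works for $K$ and $K'$, it works for their Boolean combinations. Moreover, $2n+1$ works for $KK'$. To see this, let $xu^ry=vv'$ with $v\in K$ and $v'\in K'$. The cut splits at most one of the $r$ copies of $u$. If $r=2n+1$, one of $v,v'$ contains $n$ consecutive copies and can gain one. If $r=2n+2$, one of them contains $n+1$ consecutive copies and can lose one. ∎

**Definition.** A set $X\subseteq M$ is a *label for* the word $w$ if $\alpha(w)\in X$ and, for every test $(\theta,\beta)$, there is a set $W\subseteq A^*$, called a *witness*, such that

$$\alpha(W)=X,\qquad \theta(W)=\{\theta(w)\},\qquad \beta\text{ is constant on }W.$$

Labels have three immediate properties.

* **(L1)** The set $\{\alpha(w)\}$ is a label for $w$, with witness $\{w\}$.
* **(L2)** If $X$ and $Y$ are labels for $v$ and $w$ respectively, then $XY$ is a label for $vw$. Concatenate the witnesses.
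* **(L3)** If $X$ is a label for both $v$ and $w$, then $\eta(v)=\eta(w)$. Use the test with $\theta=\eta$ and $\beta$ trivial. A witness for $w$ contains a word $v'$ with $\alpha(v')=\alpha(v)$, so $\eta(v)=\eta(v')=\eta(w)$.

A *labelling* of a language $L$ is a map $f:L\to2^M$ such that all fibres of $f$ lie in $SF(\mathcal C)$ and each $f(w)$ is a label for $w$. In particular, $L\in SF(\mathcal C)$. We represent a labelling by automata for its fibres.

Labellings of finitely many disjoint languages combine into a labelling of their union. They can also be multiplied. Suppose that $f$ and $f'$ are labellings of $L$ and $L'$, and that $LL'$ is *unambiguous*: each of its words is uniquely $vv'$ with $v\in L$ and $v'\in L'$. Then $vv'\mapsto f(v)f'(v')$ is a labelling of $LL'$. Its values are labels by (L2), and its fibres are finite unions of products of fibres.

One labelling of $A^*$ decides covering.

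**Lemma 2.** *Let $g$ be a labelling of $A^*$. Then $(L_0,\{L_1,\dots,L_k\})$ is $SF(\mathcal C)$-coverable if and only if no value of $g$ meets all of $\alpha(L_0),\dots,\alpha(L_k)$.*

*Proof.* Suppose that no value meets them all. Since $\alpha(g^{-1}(X))\subseteq X$, no fibre of $g$ meets all of $L_0,\dots,L_k$. The fibres that meet $L_0$ form the required cover.

Suppose instead that a value $X$ meets them all, and consider any finite cover of $L_0$ by languages of $SF(\mathcal C)$. By Lemma 1, there is a test $(\theta,\beta)$ such that $\beta$ recognizes every member of the cover. Let $W$ be a witness for $X$ and this test. Since $\alpha(W)=X$ and $\alpha$ recognizes each $L_i$, the set $W$ meets every $L_i$. In particular it meets $L_0$, so it meets some member $K$ of the cover. As $\beta$ is constant on $W$, we have $W\subseteq K$. Thus $K$ meets every $L_i$. ∎

It remains to compute a labelling of $A^*$.

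## 4. When the labels form a group

This is the only place where (†) and the separation algorithm are used.

**Lemma 3.** *Let $L\in SF(\mathcal C)$ be a subsemigroup of $A^*$. Let $f:L\to2^M$ be a semigroup morphism whose fibres $L_X=f^{-1}(X)$ are regular and given by automata. Suppose that each $f(w)$ is a label for $w$, and that $G=f(L)$ is a group. Then one can compute a labelling of $L$ with values in $[G]$.*

*Proof.* Let $E$ be the identity of $G$. Compute

$$H=\{X\in G:\ L_X\text{ is not $\mathcal C$-separable from }L_E\},$$

and define

$$g(w)=\bigcup_{Y\in H}f(w)\,Y\qquad(w\in L).$$

The fibres of $g$ are unions of fibres of $f$, so they are computable. We show that $g$ is the required labelling.

*The fibres of $g$ lie in $SF(\mathcal C)$.* By (L3), $\eta(L)$ is a homomorphic image of $G$, hence a group. Let $\theta$ be any $\mathcal C$-morphism. By (†), $\theta(L)$ is a group; call its identity $e_\theta$. The pairs $(f(w),\theta(w))$ with $w\in L$ form a subsemigroup, hence a subgroup, of the finite group $G\times\theta(L)$. Therefore

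$$H_\theta=\{f(z): z\in L,\ \theta(z)=e_\theta\}$$

is a subgroup of $G$, and for $u,v\in L$,

$$\theta(u)=\theta(v)\ \Longrightarrow\ f(u)^{-1}f(v)\in H_\theta. \tag{3}$$

It follows that $X\in H_\theta$ if and only if $\theta(L_X)$ meets $\theta(L_E)$. Indeed, if $X\in H_\theta$, both sets contain $e_\theta$, and the converse is (3).

If these two sets are disjoint, then $\theta^{-1}(\theta(L_X))\in\mathcal C$ separates $L_X$ from $L_E$. Hence $H\subseteq H_\theta$ for every $\theta$. Equality holds for any $\mathcal C$-morphism $\theta_0$ that recognizes, for each $X\in G\setminus H$, a separator of $L_X$ from $L_E$.

So $H$ is a subgroup, and $g$ has values in $[G]$. By (3), the coset $f(w)H$ depends only on $\theta_0(w)$, and so does its union $g(w)$. Each fibre of $g$ is therefore the intersection of $L$ with a language of $\mathcal C$.

*Each $g(w)$ is a label for $w$.* We have $\alpha(w)\in f(w)=f(w)E\subseteq g(w)$. Fix a test $(\theta,\beta)$ with $n$ as in (2), and put $m=n|G|$.

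For each $Y\in H\subseteq H_\theta$, choose $z\in L$ with $f(z)=Y$ and $\theta(z)=e_\theta$. Let $Z_Y$ be a witness for the label $Y$ of $z$, and put

$$V_Y=Z_Y^{\,m}\cup Z_Y^{\,m+1}.$$

Then $\theta(V_Y)=\{e_\theta\}$ and $\alpha(V_Y)=Y^m\cup Y^{m+1}=E\cup Y$. Since $\beta$ is constant on $Z_Y$ and $e_\theta$ is idempotent, (2) shows that $\beta$ is constant on $V_Y$.

Let $W_0$ be a witness for the label $f(w)$ of $w$. Taking the factors in any order, put

$$W=W_0\prod_{Y\in H}V_Y .$$

Then $\beta$ is constant on $W$, and $\theta(W)=\{\theta(w)e_\theta\}=\{\theta(w)\}$. When we expand $\prod_{Y\in H}(E\cup Y)$, every term belongs to the group $H$, and every member of $H$ occurs as a term. Thus $\alpha(W)=g(w)$, and $W$ is the required witness. ∎

## 5. The induction

A *code* is a set $P\subseteq A^+$ such that every word of $P^*$ has a unique factorization into words of $P$. A labelling $f$ of a code $P$ extends uniquely to a monoid morphism $f:P^*\to2^M$. By (L1) and (L2), each $f(w)$ is still a label for $w$.

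The fibres of this extension are regular and computable. They are accepted by the automaton with state set $2^M$, initial state $\{1\}$, and an edge from $Y$ to $YX$ reading the regular language $P\cap f^{-1}(X)$, for all $X,Y$. However, they need not lie in $SF(\mathcal C)$. The next proposition repairs this.

**Proposition 4.** *Let $P$ be a code with $P^*\in SF(\mathcal C)$. From a labelling $f$ of $P$, one can compute a labelling of $P^*$ with values in $[f(P^*)]$.*

*Proof.* Put $S=f(P^+)$ and $T=f(P^*)$. We use induction on the pair

$$\big(\,|[S]|,\ |f(P)|\,\big),$$

ordered lexicographically. Note that $\{\varepsilon\}=A^*\setminus AA^*$ lies in $SF(\mathcal C)$. If $P$ is empty, give $\varepsilon$ the label $\{1\}$. Otherwise, for each $X\in f(P)$, both $[TX]$ and $[XT]$ are contained in $[S]$. We distinguish two cases.

**Case 1: one of these inclusions is strict.** Suppose first that $[TX]\subsetneq[S]$. Put

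$$K=P\cap f^{-1}(X),\qquad Q=P\setminus K,\qquad R=Q^*K.$$

We cut the factorization of a word of $P^*$ after each factor that belongs to $K$. Uniqueness of that factorization shows that $Q$ and $R$ are codes, that $P^*=R^*Q^*$, and that the products $Q^*K$ and $R^*Q^*$ are unambiguous. It also gives

$$Q^*=P^*\setminus P^*KP^*,\qquad R^*=\{\varepsilon\}\cup P^*K.$$

So $Q^*$ and $R^*$ lie in $SF(\mathcal C)$.

The restriction of $f$ to $Q$ is a labelling with fewer values, and $[f(Q^+)]\subseteq[S]$. Induction gives a labelling $g$ of $Q^*$ with values in $[f(Q^*)]\subseteq[T]$.

Multiply $g$ by the constant labelling $X$ of $K$. This gives a labelling $f'$ of $R$ with values in $[T]X=[TX]$. Since $TX$ is closed under products, $[TX]$ is closed under products and unions. Hence

$$[f'(R^+)]\subseteq[TX]\subsetneq[S].$$

Induction gives a labelling $h$ of $R^*$ with values in $[f'(R^*)]\subseteq[T]$. The product of $h$ and $g$ is a labelling of $R^*Q^*=P^*$ with values in $[T]$.

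If instead $[XT]\subsetneq[S]$, use the mirror argument, with $R=KQ^*$, $R^*=\{\varepsilon\}\cup KP^*$ and $P^*=Q^*R^*$.

**Case 2: $[TX]=[S]=[XT]$ for every $X\in f(P)$.** The chain $S\supseteq S^2\supseteq\cdots$ stabilizes. Choose $r\ge1$ with $S^r=S^{r+1}$, and put

$$L=P^rP^*,\qquad G=f(L)=S^r.$$

Then $L$ is a subsemigroup of $A^*$ that belongs to $SF(\mathcal C)$, and $GS=GT=G$. For $X\in f(P)$, the identities (1) give

$$[G]X=[GTX]=\big[[G][TX]\big]=\big[[G][S]\big]=[GS]=[G].$$

Symmetrically, $X[G]=[G]$. So multiplication by $X$, on either side, permutes the finite set $[G]$. Every element of $G$ is a product of such elements $X$. Hence the finite semigroup $G$ is cancellative on both sides, and so it is a group.

Lemma 3 now gives a labelling of $L$ with values in $[G]\subseteq[T]$. The rest of $P^*$ is the disjoint union of $P^0,\dots,P^{r-1}$. On each of these, $f$ is already a labelling, by (L1) for $P^0$ and by unambiguous products for the others. Together these give the required labelling of $P^*$.

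The case distinction is a computation in the finite monoid $2^M$, and all operations on languages are effective on automata. So the induction is a terminating recursive algorithm. ∎

**Proof of Theorem B.** The alphabet $A$ is a code, $A^*\in SF(\mathcal C)$, and $a\mapsto\{\alpha(a)\}$ is a labelling of $A$ by (L1). Proposition 4 computes a labelling of $A^*$. Its values are found by testing its fibres for emptiness, and Lemma 2 then decides covering. This proves Theorem B, and with it Theorem A. ∎

## 6. Two by-products

Neither of these is needed for Theorem A.

**Corollary 5.** *Let $\mathcal F$ be a finite prevariety, and $\mathcal G$ a prevariety of group languages with decidable separation. Then $SF(\mathcal F\cup\mathcal G)$ has decidable covering.*

*Proof.* Let $\mathcal C$ be the Boolean algebra generated by $\mathcal F\cup\mathcal G$. It is a prevariety with the same star-free closure. Let $\eta$ be an $\mathcal F$-morphism recognizing all of $\mathcal F$.

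The members of $\mathcal C$ are the unions $\bigcup_D(D\cap K_D)$, where $D$ ranges over the fibres of $\eta$ and $K_D\in\mathcal G$. So two languages are $\mathcal C$-separable exactly when their intersections with each $D$ are $\mathcal G$-separable. This is decidable.

Every $\mathcal C$-morphism $\theta$ factors through $(\eta,\gamma)$ for some morphism $\gamma$ into a finite group. If $L$ is a subsemigroup and $\eta(L)$ is a group, then $(\eta,\gamma)(L)$ is a subsemigroup of a finite group. Its image $\theta(L)$ is therefore a group. Thus (†) holds, and Theorem B applies. ∎

The construction also recovers Schützenberger's theorem [12] and a form of its known generalization to star-free closures [13, 1].

**Corollary 6.** *Let $\mathcal C$ be any prevariety, and $K$ a regular language with syntactic morphism $\beta$. Then $K\in SF(\mathcal C)$ if and only if $(\theta,\beta)$ is a test for some $\mathcal C$-morphism $\theta$.*

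*Proof.* The proof of Lemma 1 gives necessity. For sufficiency, let $\mathcal C_0\subseteq\mathcal C$ be the finite prevariety of languages recognized by $\theta$. Construct a labelling $g$ of $A^*$ for $\mathcal C_0$, with $\eta=\theta$ and $\alpha=(\theta,\beta)$. The morphism $\alpha$ is constant on every witness for the test $(\theta,\beta)$, so $g(w)=\{\alpha(w)\}$ for all $w$. Thus $K$ is a union of fibres of $g$, and $K\in SF(\mathcal C_0)\subseteq SF(\mathcal C)$. ∎

**Scope.** The equality $SF=SD$ and the fixpoint formulas of [1] are of independent interest. They are neither used nor reproved here. The simplification concerns the proof of decidability, and no improvement in running time is claimed.
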